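\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Kummer fibrations from a permutation of coordinates]{Calabi-Yau threefolds fibred by Kummer surfaces, from a permutation of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

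\begin{abstract}
Doran, Harder, Novoseltsev and Thompson constructed threefolds fibred by the Kummer surfaces attached to mirror quartics, and computed the Hodge numbers of the Calabi-Yau threefolds among them. We give a short proof of these results. It rests on the observation that the canonical Nikulin involution of the mirror quartic is a permutation of the coordinates. We also correct their criterion for triviality of the canonical sheaf, which omits two cases.
\end{abstract}

\maketitle

\section{Introduction}

By work of Shioda and Inose \cite{SI}, Morrison \cite{Mo}, and Clingher and Doran \cite{CD}, a K3 surface polarized by the lattice
\[M := H \oplus E_8 \oplus E_8\]
carries a canonical Nikulin involution, whose resolved quotient is the Kummer surface of a product of elliptic curves. Doran, Harder, Novoseltsev and Thompson applied this to the pencil of mirror quartics. Their main theorem \cite[Theorem 4.3]{DHNT} completes the resulting family of Kummer surfaces to a smooth threefold $\calY_2 \to \Proj^1$ whose anticanonical class is a fibre. Base change along suitable maps $g\colon \Proj^1 \to \Proj^1$ then yields Calabi-Yau threefolds $\calY_g$ with explicit Hodge numbers \cite[Propositions 4.4--4.6, 4.9 and 4.10]{DHNT}.

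Their proof, the only one known to us, is indirect. It passes to an eightfold cover of the base, where the family comes from a fibre product of elliptic surfaces, and then descends through a dihedral action. That action is found from a computer calculation of monodromy and a description of the automorphisms of Kummer surfaces. The formula for $h^{2,1}$ relies in addition on the Hodge theory developed in \cite{MQ}.

Our aim is to replace this by a direct construction. In symmetric coordinates the mirror quartic is
\begin{equation}\label{eq:quartic}
u_1u_2u_3u_4 = \lambda w^4, \qquad w := u_1+u_2+u_3+u_4,
\end{equation}
and we show that its canonical Nikulin involution is the permutation $(12)(34)$. This acts on the whole pencil, singular members included. So it is enough to resolve the pencil symmetrically, blow up the fixed curves and divide by the involution. This proves the main theorem (Theorem \ref{thm:main}), and the same construction works after base change. The Hodge numbers then come from counting divisors and adding Euler characteristics. No computer calculation is involved, and we do not rely on the results about threefolds in \cite{DHNT} or \cite{MQ}.

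One statement changes: the list of ramification profiles in \cite[Proposition 4.4]{DHNT} needs two more entries (Proposition \ref{prop:criterion}). Our results cover these as well. We do not revisit the general method of undoing the Kummer construction in \cite[Section 3]{DHNT}, which is the machinery that we bypass.

Several ingredients have appeared before. The permutation $(12)(34)$ serves in \cite[Section 2.4]{Fam} as an example of a symplectic involution, although we have not seen it identified with the canonical one. A global involution inducing the canonical one on the fibres was used for a different threefold in \cite{14th}. Our resolution is a symmetric variant of the one in \cite{MQ} and, like it, uses Friedman's subdivision \cite{Fr}. The blow-ups in its second step are standard. They appear, with their Euler characteristics, in work of Burek and Cynk \cite[Section 3]{BC}, who also compute Hodge numbers of Kummer fibrations from fixed curves.
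\medskip

The paper is arranged as follows. Section \ref{sec:background} lists the results that we quote. In Section \ref{sec:kummer} we identify the involution and prove the main theorem. In Section \ref{sec:CY} we describe the singular fibres, construct the Calabi-Yau threefolds and find their Hodge numbers.

\section{Background material}\label{sec:background}

We work over $\C$ and write $e$ for the topological Euler characteristic. A \emph{Calabi-Yau threefold} is smooth and projective, with trivial canonical bundle and $H^1(\calO)=0$.

\subsection{$M$-polarized K3 surfaces}\label{sec:Mpol}

A \emph{Nikulin involution} of a K3 surface $X$ is an involution preserving the holomorphic $2$-form. It has eight fixed points, and its $(-1)$-eigenspace in $H^2(X,\Q)$ has dimension eight \cite{Ni}, \cite[Section 5]{Mo}.

An \emph{$M$-polarization} of $X$ is a primitive embedding $M \hookrightarrow \NS(X)$ whose image contains a nef and big class. After adjusting the embedding by the Weyl group, there is a Nikulin involution that exchanges the two copies of $E_8$ and acts trivially on their orthogonal complement in $H^2(X,\Z)$ \cite[Theorem 5.7]{Mo}. This is the \emph{canonical Nikulin involution}. Its resolved quotient is the Kummer surface of a product of two elliptic curves \cite[Theorem 3.13]{CD}.

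\subsection{Terminal threefolds}

The following standard facts are not needed for the proof of Theorem \ref{thm:main}.

\begin{itemize}
\item[(T1)] A projective threefold with canonical singularities receives a projective crepant birational morphism from a $\Q$-factorial terminal threefold. If it is already terminal, this morphism is small and is an isomorphism over the smooth locus \cite[Theorems 6.23 and 6.25]{KM}.
\item[(T2)] Suppose that two $\Q$-factorial terminal threefolds are projective over $\Proj^1$, have relatively nef canonical classes, and are birational over $\Proj^1$. Then they are connected by flops over $\Proj^1$. Flops preserve the analytic singularities and, in the smooth case, the Hodge numbers \cite{Ko}, \cite[Chapter 6]{KM}.
\item[(T3)] For $z \geq 2$, the singularity
\begin{equation}\label{eq:node}
t^z = \zeta_0^2 + \zeta_1\zeta_2
\end{equation}
is terminal. If it has a small resolution, then $z$ is even and the exceptional set is a single $\Proj^1$ \cite{Re}, \cite{Ka}.
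\end{itemize}

\section{Threefolds fibred by Kummer surfaces}\label{sec:kummer}

\subsection{A special family}\label{sec:special}

The pencil $\lambda w^4 + xyz(x+y+z-w)=0$ of \cite{DHNT} becomes \eqref{eq:quartic} in the coordinates $(u_1,u_2,u_3,u_4) = (x,y,z,w-x-y-z)$. For $\lambda \neq 0,\infty$, the quartic meets the plane $w=0$ in the four lines $L_i = \{u_i=w=0\}$, and has $A_3$ singularities at the six points $P_{ij} = L_i \cap L_j$. At any other singular point the $u_i$ must all be equal, so $\lambda = \frac{1}{256}$. The point $(1:1:1:1)$ is a nondegenerate critical point of $u_1u_2u_3u_4/w^4$.

Put $U := \Proj^1 \setminus \{0,\frac{1}{256},\infty\}$. Resolving the points $P_{ij}$ gives the smooth family of mirror quartics $\calX_{2,U} \to U$. Its geometric generic fibre has N\'eron-Severi lattice $M_2 := M \oplus \langle -4 \rangle$, of rank $19$ \cite{Do}, \cite{NS}. This lattice is spanned over $\Q$ by the hyperplane class and the eighteen exceptional curves, all of which are defined over $\C(\lambda)$. Let
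\[\beta\colon (u_1:u_2:u_3:u_4) \longmapsto (u_2:u_1:u_4:u_3).\]

\begin{lemma}\label{lem:beta}
The fibres of $\calX_{2,U}$ carry an $M$-polarization, constant in the family, whose canonical Nikulin involution is $\beta$.
\end{lemma}

\begin{proof}
An even permutation preserves both the equation and the standard form $\Omega = \sum (-1)^i u_i\, du_1 \wedge \cdots \wedge \widehat{du_i} \wedge \cdots \wedge du_4$. So it preserves the residue $2$-form, and $\beta$ is a Nikulin involution.

Name the exceptional curves over $P_{ij}$ so that $L_i$, $A_{ij}$, $B_{ij}=B_{ji}$, $A_{ji}$, $L_j$ form a chain. The dual graph of these $22$ curves is a tetrahedron with three extra vertices on each edge. Deleting $B_{12}$, $B_{34}$, $A_{31}$ and $A_{42}$ leaves two disjoint $\tilde{E}_8$ diagrams, exchanged by $\beta$. One of them supports the divisor of type $II^*$
\[\Phi = 2B_{13}+4A_{13}+3A_{12}+6L_1+5A_{14}+4B_{14}+3A_{41}+2L_4+A_{43}.\]
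As $\Phi \cdot B_{34}=1$, the classes $\Phi$ and $B_{34}$ span a copy of $H$, which contains the nef and big class $2\Phi+B_{34}$. The components of $\Phi$ other than $A_{43}$ span a copy of $E_8$, and their images under $\beta$ span another. These three unimodular lattices are mutually orthogonal, so they define an $M$-polarization.

Finally, $\beta$ exchanges the two copies of $E_8$. This accounts for all eight of its eigenvalues $-1$, so it acts trivially on the orthogonal complement.
\end{proof}

\begin{remark}\label{rem:choice}
The choice of $M$-polarization is immaterial. Let $\beta'$ be the involution given by another choice on the geometric generic fibre. Every copy of $M$ in $M_2$ splits off with complement $\langle -4\rangle$, so an isometry $\gamma$ of $M_2$ conjugates $\beta$ to $\beta'$. After changing signs on $M$ and $\langle -4\rangle$, we may assume that $\gamma$ preserves the positive cone and acts trivially on the discriminant group $\Z/4$. Now $\beta'$ preserves both the ample cone $K$ and $\gamma K$, so it commutes with the unique Weyl group element taking $\gamma K$ to $K$. We may thus assume that $\gamma K=K$. By the Torelli theorem, $\gamma$ comes from a unique symplectic automorphism, and by uniqueness this is defined over $\C(\lambda)$. So the two quotient families have the same generic fibre, and by (T2) their relatively minimal completions differ only by flops.
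\end{remark}

\subsection{An equivariant resolution}\label{sec:resolution}

Let $g\colon \Proj^1 \to \Proj^1$ have degree $n$. As in \cite{DHNT}, its ramification profiles over $0$, $\infty$ and $\frac{1}{256}$ are denoted by $[x_1,\ldots,x_k]$, $[y_1,\ldots,y_l]$ and $[z_1,\ldots,z_m]$, and its total ramification elsewhere by $r$. For the rest of this section, assume that no $y_i$ is congruent to $3$ modulo $4$, and set
\[N := -2 + \sum_{i=1}^l \lceil y_i/4 \rceil.\]
The threefold $\calY_2$ corresponds to $g = \mathrm{id}$. In that case Step 3 below is unnecessary.

\begin{proposition}\label{prop:resolution}
The family $g^*\calX_{2,U}$ and its involution $\beta$ extend to a normal projective threefold $\pi\colon \calX_g \to \Proj^1$ with the following properties.
\begin{enumerate}
\item $\omega_{\calX_g} \cong \pi^*\calO(N)$, and locally on $\Proj^1$ this sheaf has a $\beta$-invariant generator.
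\item $\calX_g$ is smooth, except possibly at the points $(1:1:1:1)$ over $g^{-1}(\frac{1}{256})$. There it has the form \eqref{eq:node} with $z=z_i$, and $\beta$ acts by changing the signs of $\zeta_1$ and $\zeta_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the hypersurface $u_1u_2u_3u_4 = g w^4$ in $\Proj^3 \times \Proj^1$. If $t$ is a local coordinate on $\Proj^1$, then away from the poles of $g$ its canonical sheaf is generated by the $\beta$-invariant form
\[\theta = \Res \frac{\Omega \wedge dt}{u_1u_2u_3u_4 - gw^4}.\]
We modify it in three steps, each symmetric in the $u_i$. We compute in affine charts of $\Proj^3$ in which $w$ is a coordinate.

\emph{Step 1: the poles.} At a pole, choose $t$ with $g = t^{-y}$. Write $y = 4q+d$ with $d = \gcd(y,4)$, and put $h = 4/d$ and $v = w/t^q$. Blow up the ambient fourfold successively along the surfaces $\{t = w/t^i=0\}$ for $0 \leq i<q$, and then along $\{v = t/v^\nu=0\}$ for $0 \leq \nu < h$. The function $gw^4 = v^4/t^d$ becomes a morphism to $\Proj^1$. The strict transform $Z$ of the hypersurface lies in the locus where this function is finite, which is covered by $h$ charts
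\[v = \xi\eta, \qquad t = \xi^\nu\eta^{\nu+1} \qquad (0 \leq \nu<h).\]
In the $\nu$th chart, $Z$ has equation
\begin{equation}\label{eq:chart}
u_1u_2u_3u_4 = \xi^{4-d\nu}\,\eta^{4-d(\nu+1)}.
\end{equation}
Let $D_\nu = \{\xi=0\}$ and $D_{\nu+1} = \{\eta=0\}$. Thus $D_0$ is the strict transform of $\{w=0\}$, while $D_1,\ldots,D_h$ lie over the pole.

Since $dw \wedge dt = t^{q+1} d\xi \wedge d\eta$, the form $t^{-(q+1)}\theta$ generates $\omega_Z$ in every chart. As $q+1 = \lceil y/4 \rceil$, property (1) holds for $Z$. The remaining steps are crepant, so they preserve it.

\emph{Step 2: the points $P_{ij}$.} The five planes $u_i=0$ and $w=0$ are in general position. So over $w=0$, the threefold $Z$ is smooth wherever at most one $u_i$ vanishes. Over $P_{ij}$ its equation is, up to a unit,
\begin{equation}\label{eq:binomial}
uu' = \xi^a\eta^b, \qquad \text{with $a$ and $b$ not both odd.}
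\end{equation}
Here $(u,u') = (u_i,u_j)$, and away from the poles we take $(\xi,\eta)=(w,t)$ and $(a,b) = (4,\ord_t g)$.

If $a \geq 2$, then $Z$ has multiplicity two along the smooth curve $u=u'=\xi=0$, so blowing up this curve is crepant by adjunction. The $u$- and $u'$-charts of the blow-up are smooth, and in the $\xi$-chart we find \eqref{eq:binomial} again with $a$ replaced by $a-2$. Apply this to $D_0$ and then to each of the other $D_\nu$, until their exponents are all $0$ or $1$. The centres are smooth complete curves. Those over different points $P_{ij}$ are disjoint, so we can treat the six points simultaneously. By the parity condition, the result is smooth over $w=0$, except over multiple zeros of $g$.

\emph{Step 3: the zeros.} At a zero, choose $t$ with $g=t^x$. Step 2 has replaced $uu' = w^4t^x$ by $uu'=t^x$. If $x=1$, the threefold is now smooth along the fibre, which is a tetrahedron of four surfaces with simple normal crossings. Let $f_1,\ldots,f_4$ be local equations for them. For general $x$ we have the base change of this family, given locally by $f_1f_2f_3f_4=t^x$, where at most three of the $f_i$ vanish.

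Take the normalized blow-up of the symmetric ideal $\prod_{i=1}^4\prod_{j=1}^{x-1}(f_i,t^j)$. At a triple point, the threefold is the toric variety of the cone over a lattice triangle of side $x$ at height one. The blow-up cuts this triangle along all lattice lines parallel to its sides, into $x^2$ unimodular triangles. Along a double curve, it cuts a segment of length $x$ into unit segments. It is therefore a crepant resolution (compare \cite[Section 1]{Fr}).

Call the result $\calX_g$. Over $g^{-1}(U)$ we have only resolved the $A_3$ points. By Section \ref{sec:special}, singularities can remain only at the points named in (2). There $\beta$ has eigenvalues $(1,-1,-1)$ on the tangent space of $\Proj^3$, and the equivariant Morse lemma for $u_1u_2u_3u_4/w^4$ gives the stated form.
\end{proof}

\subsection{The quotient}

Let $\Gamma \subset \calX_g$ be the fixed locus of $\beta$, and define
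\[\psi\colon \hat{\calY}_g := (\mathrm{Bl}_\Gamma\, \calX_g)/\beta \longrightarrow \Proj^1, \qquad \calY_2 := \hat{\calY}_{\mathrm{id}}.\]

\begin{theorem}\label{thm:main}
The threefold $\calY_2$ is smooth and projective, and $\omega_{\calY_2} \cong \calO_{\calY_2}(-F)$ for a fibre $F$. Over $U$ it is the resolved quotient of $\calX_{2,U}$ by the fibrewise canonical Nikulin involution, so its fibres there are Kummer surfaces of products of elliptic curves.

More generally, $\hat{\calY}_g$ is a normal projective threefold that agrees with $g^*\calY_2$ over $g^{-1}(U)$ and has canonical sheaf $\psi^*\calO(N)$. Its only singularities are two points of type \eqref{eq:node} over each point of $g^{-1}(\frac{1}{256})$ with ramification index $z \geq 2$.
\end{theorem}

\begin{proof}
The involution $\beta$ preserves a local volume form. So at a smooth fixed point it is $(\zeta_0,\zeta_1,\zeta_2) \mapsto (\zeta_0,-\zeta_1,-\zeta_2)$ in suitable coordinates, and $\Gamma$ is a smooth curve there. The quotient of the blow-up is covered by the smooth chart with coordinates
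\[\zeta_0, \qquad \sigma = \zeta_1^2, \qquad \tau = \zeta_2/\zeta_1,\]
and the chart obtained by exchanging $\zeta_1$ and $\zeta_2$. At a point \eqref{eq:node}, the ideal of $\Gamma$ is again $(\zeta_1,\zeta_2)$, and each of the two charts has equation $t^z = \zeta_0^2+\sigma\tau$. This gives the singularities.

Since $d\zeta_0 \wedge d\sigma \wedge d\tau = 2\, d\zeta_0 \wedge d\zeta_1 \wedge d\zeta_2$, the invariant generators of $\omega_{\calX_g}$ descend to generators of $\omega_{\hat{\calY}_g}$ in codimension one, and hence everywhere. So $\omega_{\hat{\calY}_g} \cong \psi^*\calO(N)$, and $N=-1$ for $g=\mathrm{id}$.

Over $g^{-1}(U)$ the curve $\Gamma$ is \'etale over the base, so the construction restricts to the resolved quotient on each fibre. Lemma \ref{lem:beta} and Section \ref{sec:Mpol} complete the proof.
\end{proof}

\section{Some Calabi-Yau threefolds fibred by Kummer surfaces}\label{sec:CY}

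\subsection{Singular fibres}

Let $g$ be as in Section \ref{sec:resolution}. For the fibre of $\calX_g$ over a point $p$, let $\chi_p$ be its Euler characteristic, $o_p$ the number of $\beta$-orbits of its components, and $\phi_p$ the number of components of $\Gamma$ that it contains. The fibre of $\hat{\calY}_g$ over $p$ then has $o_p+\phi_p$ components.

\begin{lemma}\label{lem:fibres}
Every component of $\Gamma$ contained in a fibre is rational, and the numbers above are as follows. Here $x$ and $y$ are ramification indices, and $d = \gcd(y,4)$.
\[\begin{array}{|l|c|c|c|}
\hline
g(p) & \chi_p & o_p & \phi_p \\
\hline
0,\ x \text{ odd} & 24+4x^2 & x^2+1 & 0 \\
0,\ x \text{ even} & 24+4x^2 & x^2+2 & 0 \\
1/256 & 23 & 1 & 0 \\
\infty,\ d=1 & 81 & 17 & 3 \\
\infty,\ d=2 & 42 & 7 & 2 \\
\infty,\ d=4 & 24 & 1 & 0 \\
\hline
\end{array}\]
\end{lemma}

\begin{proof}
Over $\frac{1}{256}$ the fibre is a K3 surface with one node, on which $\beta$ is symplectic. This gives the third row.

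\emph{Fibres over $0$.} Each face of the tetrahedron in Step 3 is a plane blown up six times, so the complement of its triangle of double curves has $e=6$. The double curves minus the triple points are copies of $\C^*$ and contribute nothing. The preimage of a triple point has $e=x^2$, one for each small triangle. So $\chi_p = 24+4x^2$.

The components correspond to the $2x^2+2$ points of $\Z^4_{\geq 0}$ with coordinate sum $x$ and at least one zero coordinate. The only such points that $\beta$ can fix are $(\frac{x}{2},\frac{x}{2},0,0)$ and $(0,0,\frac{x}{2},\frac{x}{2})$. This gives $o_p$.

On the tetrahedron, $\beta$ preserves no face and no triple point. So it has finitely many fixed points, each on a double curve whose two branches it exchanges. It reverses the chain of curves inserted over such a point, and exchanges the two ends of the middle curve if there is one. Hence $\phi_p=0$.

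\emph{Fibres over $\infty$.} Project the fibre to the plane $w=0$. By \eqref{eq:chart}, the fibre of $Z$ consists of the $d$-fold cover $\xi^d = u_1u_2u_3u_4$ of this plane, which lies in $D_h$, and four ruled surfaces over the $L_i$ in each $D_\nu$ with $0<\nu<h$. For each such $\nu$, Step 2 adds $3-d\nu$ components over each $P_{ij}$. The totals for $d=1,2,4$ are $31$, $11$ and $1$. The added components come in pairs $u=0$, $u'=0$, except that exponent $2$ produces a single conic bundle. So the $\beta$-invariant components are the cover of the plane and, if $d \neq 4$, one conic bundle over each of $P_{12}$ and $P_{34}$. This gives $o_p$.

Each blow-up of \eqref{eq:binomial} replaces the origin by a pair of lines if $a+b>2$, and by a smooth conic if $a+b=2$. So the full preimage of the origin has $e=a+b$. Over $P_{ij}$, the fibre of $Z$ consists of the origins of the $h$ charts and some copies of $\C^*$. Its preimage therefore has
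\[e = \sum_{\nu=0}^{h-1}\bigl(8-d(2\nu+1)\bigr) = 4h.\]
The rest of the four lines has $e=-4$, with fibres of Euler characteristic $h$. The complement of the lines has $e=1$, with fibres of $d$ points. Thus $\chi_p = 6\cdot 4h-4h+d = 20h+d$.

It remains to find the fixed curves. In the plane $w=0$, the involution fixes the point $(1:1:-1:-1)$, whose preimage is finite, and the line $\ell$ through $P_{12}$ and $P_{34}$. In the affine chart $u_3-u_4=1$ around $P_{12}$ we have
\begin{equation}\label{eq:action}
\beta(u_1,u_2,w,t) = (-u_2,-u_1,-w,t),
\end{equation}
and $u_3u_4 = -\frac14$ on $\ell$. The curve lying over $\ell$ is $\xi^d = u_1^2/4$, and $\beta$ multiplies $\xi = v^h/t$ by $(-1)^h$. This gives one rational fixed curve for $d=1$, two for $d=2$, and none for $d=4$.

Any other fixed curve lies over $P_{12}$ or, symmetrically, over $P_{34}$. It cannot be contracted to a point of $Z$, because $\beta$ exchanges the points $(1:0:0)$ and $(0:1:0)$ on each conic $uu'=c\,\xi^2$ inserted over a fixed point. So it dominates the fibre of some $D_\nu$ over $P_{12}$, with $0<\nu<h$. The coordinate $t/v^\nu$ on this fibre is multiplied by $(-1)^\nu$, which forces $\nu=2$ and $d=1$. In that case the conic bundle is $u_1'u_2' = -4\eta$, where $u_i'=u_i/\xi$, and $\beta$ exchanges $u_1'$ and $u_2'$. So it contains exactly one fixed curve, the rational curve $u_1'=u_2'$. Hence $\phi_p = 3,2,0$ for $d=1,2,4$.
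\end{proof}

\subsection{Constructing Calabi-Yau threefolds}

The results of \cite{DHNT} on base change are phrased in terms of a contraction $\bar{\calY}_2$ of their $\calY_2$. To recover them in that form, let $\bar{\calY}_2 \to \Proj^1$ be \emph{any} normal projective threefold, birational to $\calY_2$ over $\Proj^1$, such that
\begin{itemize}
\item its canonical sheaf is $\calO(-F)$, and
\item its fibre over $\infty$ is four times a prime divisor, and all others are reduced.
\end{itemize}
The model in \cite{DHNT} is of this kind. So is the quotient by $\beta$ of the hypersurface \eqref{eq:quartic} in $\Proj^3\times\Proj^1$. For an arbitrary nonconstant $g$, let $\bar{\calY}_g$ be the normalization of $g^*\bar{\calY}_2$.

\begin{proposition}\label{prop:criterion}
The canonical sheaf of $\bar{\calY}_g$ is trivial if and only if either $l=2$ and $y_1,y_2 \in \{1,2,4\}$, or $l=1$ and $y_1 \in \{5,6,8\}$.
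\end{proposition}

\begin{proof}
Take a $3$-form on $\bar{\calY}_2$ whose divisor is minus the fibre over $\infty$, and pull it back to $\bar{\calY}_g$. Over a point $p$ with $g(p) \neq \infty$, the fibre is reduced and the form vanishes along it to order $\ord_p(dg)$. Over the $i$th pole $p_i$, put $d_i = \gcd(y_i,4)$. Each component of the fibre has multiplicity $4/d_i$ and is ramified over $\bar{\calY}_2$ with index $y_i/d_i$. So the form has order $-3y_i/d_i-1$ along it. The divisor of the form is therefore the pull-back of the $\Q$-divisor
\[\Delta = \operatorname{div}(dg) + \sum_{i=1}^l \Bigl(1+\frac{y_i-d_i}{4}\Bigr)p_i, \qquad \deg\Delta = l-2+\sum_{i=1}^l\frac{y_i-d_i}{4}.\]
Triviality forces $\deg\Delta=0$. This means that $l=2$ and $y_i=d_i$, or that $l=1$ and $y_1 = d_1+4$, which are the cases listed. Conversely, in these cases $\Delta$ is integral of degree zero, so it is principal.
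\end{proof}

\begin{remark}
The further condition $k+l+m-n-r=2$ in \cite[Proposition 4.4]{DHNT} is Hurwitz's formula, so it always holds. That proposition omits the profiles $[5]$ and $[6]$. They arise from $[1,4]$ and $[2,4]$ when the two poles collide, just as $[8]$ arises from $[4,4]$. For fibrations by the mirror quartics themselves, the possible profiles were revisited in \cite{High}.
\end{remark}

\begin{proposition}\label{prop:CY}
In the cases listed in Proposition \ref{prop:criterion}, there is a projective birational morphism $\calY_g \to \bar{\calY}_g$ from a $\Q$-factorial terminal threefold with trivial canonical sheaf. Any such $\calY_g$ is smooth outside the fibres over $g^{-1}(\frac{1}{256})$, and is smooth everywhere if $g$ is unramified over $\frac{1}{256}$. Whenever it is smooth, it is a Calabi-Yau threefold.
\end{proposition}

\begin{proof}
In these cases Theorem \ref{thm:main} applies with $N=0$. So $\hat{\calY}_g$ has trivial canonical sheaf, and it is terminal by (T3). Its volume form is then regular on every smooth model. In particular it is a nonzero section, and hence a generator, of the trivial sheaf $\omega_{\bar{\calY}_g}$. Thus $\bar{\calY}_g$ has canonical singularities, and $\calY_g$ exists by (T1).

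By (T2), $\calY_g$ is connected by flops over $\Proj^1$ to a small $\Q$-factorialization of $\hat{\calY}_g$. The claims about singularities therefore follow from Theorem \ref{thm:main}. If $\calY_g$ is smooth, its Albanese map contracts the K3 fibres, so it factors through $\Proj^1$ and is constant. Hence $H^1(\calY_g,\calO_{\calY_g})=0$.
\end{proof}

\subsection{Properties of the constructed threefolds}

Let $C_g$ be the union of the components of $\Gamma$ that dominate $\Proj^1$, and let $\tilde{C}_g$ be its normalization. Write $s$ for the number of components of $\tilde{C}_g$ and $p_g(C_g)$ for the sum of their genera.

The eight fixed points of $\beta$ on a fibre of $\calX_{2,U}$ are explicit. Four of them are
\begin{equation}\label{eq:fixed}
(\alpha:\alpha:1-\alpha:1-\alpha), \qquad \text{where } \alpha^2(1-\alpha)^2 = 16\lambda.
\end{equation}
By \eqref{eq:action}, two more lie on $B_{12}$ and are given by $(u_1/w^2)^2 = 4\lambda$. The last two lie symmetrically on $B_{34}$. So monodromy permutes the eight points with cycle types $[2,2,2,2]$ at $0$ and $[4,2,2]$ at $\infty$, and by a transposition at $\frac{1}{256}$. Hurwitz's formula gives
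\begin{equation}\label{eq:hurwitz}
e(\tilde{C}_g) = 2s-2p_g(C_g) = 16 - \sum_p b_p,
\end{equation}
where $b_p$ is the total ramification of $\tilde{C}_g$ over $p$. At points of odd ramification index over $0$, $\frac{1}{256}$ and $\infty$ we have $b_p = 4$, $1$ and $5$ respectively. At poles with $d=2$ we have $b_p=2$, and at all other points $b_p=0$.

\begin{proposition}\label{prop:hodge}
Suppose that the threefold $\calY_g$ of Proposition \ref{prop:CY} is smooth. Then
\begin{align*}
h^{1,1}(\calY_g) &= 12 + \sum_{x_i\ \mathrm{odd}} x_i^2 + \sum_{x_i\ \mathrm{even}} (x_i^2+1) + s + \sum_{i=1}^l c_i,\\
h^{2,1}(\calY_g) &= k + \frac{m_{\mathrm{odd}}-n}{2} + p_g(C_g).
\end{align*}
Here $c_i = 19,8,0$ according as $\gcd(y_i,4) = 1,2,4$, and $m_{\mathrm{odd}}$ is the number of odd $z_i$. If $l=2$ and $g$ is unramified over $\frac{1}{256}$, then $h^{2,1}(\calY_g) = k+p_g(C_g) = r+p_g(C_g)$.
\end{proposition}

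\begin{proof}
By (T2) we may assume that $\calY_g$ is a small resolution of $\hat{\calY}_g$.

Since $\calY_g$ is Calabi-Yau, $h^{1,1}$ is its Picard number. The generic fibre of $\calX_g$ has Picard number $19$, and the $\beta$-invariant part has rank $11$. So the generic fibre of $\calY_g$ has Picard number $11+s$ over the function field of the base. The vertical divisors contribute the class of a fibre, and one further class for each additional component of a fibre. Hence
\[h^{1,1}(\calY_g) = 12+s+\sum_p (o_p+\phi_p-1),\]
and Lemma \ref{lem:fibres} gives the first formula.

Put $\epsilon_p=1$ if $g(p)=\frac{1}{256}$ and $g$ is ramified at $p$, and put $\epsilon_p=0$ otherwise. If $\epsilon_p=1$, then the ramification index $z$ is even by (T3). So the singular point $t^z=\zeta_0^2$ of $\Gamma$ has two branches, and the small resolution replaces two points of $\hat{\calY}_g$ by copies of $\Proj^1$. Elsewhere $\Gamma$ is smooth. In $\hat{\calY}_g$, the curve $\Gamma$ is replaced by a $\Proj^1$-bundle over it. Therefore
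\begin{gather*}
e(\calX_g) = 48+\sum_p(\chi_p-24), \qquad e(\Gamma) = e(\tilde{C}_g)+\sum_p(2\phi_p-\epsilon_p),\\
e(\calY_g) = \tfrac12\bigl(e(\calX_g)-e(\Gamma)\bigr)+2e(\Gamma)+2\sum_p\epsilon_p.
\end{gather*}
By \eqref{eq:hurwitz} we may write $\frac32 e(\tilde{C}_g) = 2s-2p_g(C_g)+8-\frac12\sum_p b_p$. Substituting into $h^{2,1} = h^{1,1}-\frac12 e$, we obtain
\[h^{2,1}(\calY_g) = p_g(C_g)-4+\sum_p\Bigl(o_p-1-\frac{\phi_p}{2}-\frac{\chi_p-24}{4}+\frac{b_p-\epsilon_p}{4}\Bigr).\]
By Lemma \ref{lem:fibres}, the summand is $1$ at each zero of $g$, is $\frac12$ at each point of odd index over $\frac{1}{256}$, and is $\frac12(4-d)$ at each pole. It vanishes elsewhere. Since $4-d = 4\lceil y/4\rceil-y$ and $N=0$, the poles contribute $\frac12(8-n)$ in total. This is the second formula.

Finally, if $l=2$ and $m=n$, then $m_{\mathrm{odd}}=n$, and Hurwitz's formula for $g$ gives $k=r$.
\end{proof}

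\begin{example}
Let $g = t^2(1-t^2)^2/\bigl(16(1+t^2)^4\bigr)$, which has profile $[4,4]$ over $\infty$ and $[2,2,2,2]$ over both $0$ and $\frac{1}{256}$. This function is a square, and \eqref{eq:fixed} is solved by $\alpha = t(t\pm1)/(1+t^2)$ and by the two values $1-\alpha$. So $C_g$ consists of eight sections. At each node $\sigma\tau = t^2-\zeta_0^2$ of $\hat{\calY}_g$, the planes $\sigma = t\pm\zeta_0=0$ then lie on different exceptional divisors. Blowing up these divisors in turn gives a projective small resolution, which has $h^{1,1} = 12+20+8=40$ and $h^{2,1}=0$. Up to flops, this is the rigid threefold of \cite[Proposition 4.1]{DHNT}, from which the original proof descends.
\end{example}

\begin{example}
The quintic mirror corresponds to the profiles $[5]$, $[1,4]$ and $[1,1,1,1,1]$ over $0$, $\infty$ and $\frac{1}{256}$ \cite[Theorem 5.10]{Fam}. Each of the three components of $C_{\mathrm{id}}$ is totally ramified over $\infty$, and $g$ has a simple pole, so $s=3$. Then \eqref{eq:hurwitz} gives $p_g(C_g)=2$, and we recover $(h^{1,1},h^{2,1}) = (59,3)$. These numbers are mirror to the pair $(3,59)$ that Bini and Garbagnati \cite[Section 5.1.1]{BG} found for the resolved quotient of a Dwork quintic by $(12)(34)$.
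\end{example}

\end{document}
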